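\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert {#1} \rvert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\sB}{{\mathcal{B}}}
\newcommand{\sH}{{\mathcal{H}}}
\newcommand{\sR}{{\mathcal{R}}}
\newcommand{\Hc}{\overline{H^*}}
\newcommand{\Mh}{\widehat{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Singular set of a Levi-flat hypersurface]
{Singular set of a Levi-flat hypersurface is complex or generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lebl proved that the singular set of a real-analytic Levi-flat hypersurface
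in $\C^N$ is Levi-flat wherever it is a CR submanifold. We show that locally it
is the union of a complex subvariety and the closure of a generic Levi-flat
submanifold of dimension $2N-2$. The germs of dimension less than $2N-2$ that
occur as singular sets are exactly the complex-analytic ones. We also prove that
the umbrella handle of an irreducible germ is Levi-flat, which answers a question
of Lebl. Finally, the top-dimensional part of the hypersurface has a Whitney
stratification whose strata of dimension at least $2N-4$ are Levi-flat, and this
bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

A real-analytic CR submanifold of $\C^N$ is called \emph{Levi-flat} when its
complex tangent bundle is integrable. In suitable local holomorphic coordinates
it is then $\R^j\times\C^k\times\{0\}$. It is complex when $j=0$ and
\emph{generic} when $j+k=N$. A nonsingular Levi-flat hypersurface thus has no
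local invariants, and the local theory is a theory of singularities. Its
systematic study began with Burns and Gong~\cite{BG}. Extension of the
Levi-foliation was studied by Brunella~\cite{Bru}, Cerveau and Lins
Neto~\cite{CLN}, Lebl~\cite{Lebl}, and Shafikov and Sukhov~\cite{SS}. Degenerate
singularities were studied by Pinchuk, Shafikov, and Sukhov~\cite{PSS}, and by
Lebl and Mernik~\cite{LM}.

Throughout, $N\geq2$, $U\subset\C^N$ is open, and closures are taken in $U$.
We use the terminology of \cite{Lebl}. A \emph{real-hypervariety} $H\subset U$
is a closed real-analytic subvariety of dimension $2N-1$. The set $H^*$ consists
of the points near which $H$ is a real-analytic submanifold of that dimension,
and $H$ is \emph{Levi-flat} when $H^*$ is. By the \emph{singular set} we mean
\[
E=(\Hc)_s ,
\]
the set of points of $\Hc$ near which $\Hc$ is not a real-analytic submanifold.

The main theorem of \cite{Lebl} says that $E$ is Levi-flat wherever it is a CR
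submanifold, and that it has dimension $2N-2$ wherever it is generic. That theorem
allows every model $\R^j\times\C^k$ with $j+k<N$, and it does not describe $E$
at the remaining points. We show that of these models only the complex ones occur,
and we describe $E$ near every point.

Let us call a generic Levi-flat submanifold of dimension $2N-2$ an \emph{edge}.
Locally an edge is $\R^2\times\C^{N-2}$. For a set $X$, let $G(X)$ be the set of
points of $X$ near which $X$ is an edge.

\begin{thm}\label{thm:main}
Let $H\subset U$ be a Levi-flat real-hypervariety with singular set $E$. Every
$p\in U$ has a neighborhood $U'$ with a complex subvariety $A\subset U'$ such that
\begin{equation}\label{eq:main}
E\cap U' = A\cup\bigl(\overline{G(E)}\cap U'\bigr).
\end{equation}
In particular:
\begin{enumerate}[(i)]
\item Near a point where $E$ is a real-analytic CR submanifold, it is a complex
submanifold or an edge.
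\item If $\dim E<2N-2$, then $E$ is a complex subvariety of $U$.
\end{enumerate}
Conversely, every germ of a proper complex subvariety of $\C^N$ is the singular
set of a germ of a Levi-flat real-hypervariety.
\end{thm}

Edges occur for $\{(\Im z_1)(\Im z_2)=0\}$, so the list in (i) is exact. The set
$\overline{G(E)}$ need not be a real subvariety: in an example of
Brunella~\cite{Bru}, it is a closed half of a totally real plane in $\C^2$.
One consequence of the theorem is that $E$ has even dimension at each of its
points. When the Levi-foliation extends to a singular holomorphic foliation,
dimension $2N-3$ was excluded by Fern\'andez-P\'erez, Mol, and
Rosas~\cite[\S2]{FMR}. We assume no such extension, and in Brunella's example
there is none.

The set $H\setminus\Hc$ can be nonempty even when $H$ is irreducible. It is then
called the \emph{umbrella handle}, and Lebl~\cite[\S1]{Lebl} left open whether it
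must be Levi-flat. If the foliation extends, the handle is invariant under the
extension~\cite[\S2]{FMR}. Our second theorem needs no foliation. We call $H$
\emph{C-irreducible} if it is the zero set of a real-analytic function on $U$ and
is not the union of two smaller such sets.

\begin{thm}\label{thm:handle}
Let $H\subset U$ be a Levi-flat real-hypervariety and $p\in H$. Suppose that either
\begin{enumerate}[(i)]
\item $p\in\Hc$ and $H$ is irreducible as a germ at $p$, or
\item $H$ is C-irreducible.
\end{enumerate}
Then near $p$ a decomposition \eqref{eq:main} holds with $H\setminus H^*$ in place
of $E$. In particular, near $p$ the handle is Levi-flat wherever it is a CR
submanifold. In case (i), the handle is empty or of pure dimension $2N-2$ near $p$.
\end{thm}

We make no claim about the CR structure of the singular locus of the handle itself.

It is natural to hope that the singular set of $E$ is again Levi-flat, and so on,
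so that $\Hc$ is stratified by Levi-flat submanifolds. We find the exact depth to
which this is true. A \emph{stratification} is a locally finite partition into
connected real-analytic submanifolds such that the closure of each stratum is a
union of strata.

\begin{thm}\label{thm:strat}
Let $H\subset U\subset\C^N$ be a Levi-flat real-hypervariety. Then $\Hc$ has a
Whitney stratification by CR submanifolds in which every stratum of dimension at
least $2N-4$ is Levi-flat. For $N\leq3$ all of its strata are Levi-flat.

For every $N\geq4$ there is a union of five nonsingular Levi-flat hypersurfaces,
every stratification of which has a stratum of dimension $2N-5$ that is not
Levi-flat.
\end{thm}

The main tool is Proposition~\ref{prop:model}. Near a Segre-nondegenerate point,
it identifies $\Hc$ with the set where a Weierstrass polynomial has a nonnegative
root. Polynomials of this kind were used in \cite{BG,Lebl} to place $H$ inside a
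larger Levi-flat set, and in \cite{SS} to construct first integrals. We need an
equality of sets, because it forces branching of the roots to produce edges in $E$.
The proofs do not use the main theorem of \cite{Lebl}.

\section{Edges and thin sets}

We refer to \cite{BER} for CR geometry, to \cite{BM} for subanalytic sets, and to
\cite{Fis} for complex spaces. Complex hypersurfaces may be singular, and
dimensions of complex objects are complex dimensions.

The sets $E$ and $H\setminus H^*$ are subanalytic of dimension at most $2N-2$. Near
a point of $\Hc\setminus E$ we have $\Hc=\{\Im f=0\}$ with $f$ holomorphic and
$df\neq0$, and $f$ is constant on each germ of a complex subvariety in $\Hc$. Hence
\begin{equation}\label{eq:singleaf}
W_s\subset E\quad\text{for every complex hypersurface $W\subset\Hc$,}
\end{equation}
where $W_s$ is the singular locus of $W$.

We use two facts about edges. First, if $X$ is subanalytic of dimension at most
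$2N-2$, every edge in $X$ lies in $\overline{G(X)}$, since $X$ is a
$(2N-2)$-manifold outside a set of smaller dimension. Second, if a connected
real-analytic submanifold $M$ contains an edge as an open subset, then $G(M)$ is
dense in $M$, and $G(M)=M$ if $M$ is CR. Indeed, $M$ is generic outside a proper
real-analytic subset. In terms of local defining functions, Levi-flatness there is
the vanishing along $M$ of the real-analytic forms
$\partial\rho_1\wedge\partial\rho_2\wedge\bar\partial\rho_1\wedge
\bar\partial\rho_2\wedge\partial\bar\partial\rho_j$.

A subset of a complex space of pure dimension $n$ is \emph{thin} if it is covered
by countably many locally closed complex submanifolds of dimension less than $n$.
A thin subset of a complex manifold meets every generic real-analytic submanifold
in a set of measure zero.

\begin{lemma}\label{lem:dense}
Let $Y$ be a reduced complex space of pure dimension $n$, and let
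$\Phi\colon Y\to\C^k$ be holomorphic with all nonempty fibers of dimension $n-k$.
If $Z\subset Y$ is thin and $Q$ is open in $\R^k$, then
$\Phi^{-1}(Q)\setminus Z$ is dense in $\Phi^{-1}(\overline Q)$.
\end{lemma}

\begin{proof}
Cover $Z$ by countably many manifolds of dimension less than $n$. The critical
values of $\Phi$ on these form a thin subset of $\C^k$. So for almost every
$c\in\R^k$, the set $Z\cap\Phi^{-1}(c)$ is thin in $\Phi^{-1}(c)$. By Remmert's
open mapping theorem, $\Phi$ is open. The image of an open set meeting
$\Phi^{-1}(\overline Q)$ therefore contains such a value $c\in Q$.
\end{proof}

We also use \emph{Puiseux's theorem with parameters}. Let $F(x,y,t)$ be a monic
polynomial in $t$ with coefficients holomorphic near $0\in\C\times\C^m$. Suppose
its roots are locally holomorphic on $\{x\neq0\}$, as happens when the discriminant
vanishes only on $\{x=0\}$. Then for some $n$ we have
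$F(\sigma^n,y,t)=\prod_j\bigl(t-f_j(\sigma,y)\bigr)$ with each $f_j$ holomorphic
near $0$.

\section{Segre varieties}\label{sec:segre}

Write ${}^*X=\{\bar z: z\in X\}$. Let $\sH$ be a complex hypersurface of an open
subset of $\C^N\times\C^N$, with reduced local equation $r(z,w)=0$. Its
\emph{trace} is $\{z:(z,\bar z)\in\sH\}$. It is \emph{symmetric} if it is invariant
under $(z,w)\mapsto(\bar w,\bar z)$. Let $\Omega\subset\sH$ be the set where
$\partial_z r\neq0$ and $\partial_w r\neq0$. Both projections are submersions on
$\Omega$.

\begin{defn}
We call $\sH$ \emph{flat} if $\Omega$ is dense in $\sH$ and, near each point of
$\Omega$, we have $\sH=\{h_1(z)=h_2(w)\}$ for holomorphic submersions $h_1,h_2$.
\end{defn}

The following lemma is standard; compare \cite{BG,CLN}.

\begin{lemma}\label{lem:flat}
If $\sH$ is irreducible and its trace contains a nonsingular Levi-flat real
hypersurface, then $\sH$ is flat.
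\end{lemma}

\begin{proof}
If the trace contains $\{\Im f=0\}$, then $\sH$ shares an open subset with
$\{f(z)=\bar f(w)\}$. Hence $\Omega$ is nonempty, and so it is connected and dense.
The nowhere zero form $\partial_z r|_\Omega=-\partial_w r|_\Omega$ is integrable on
an open set, hence on all of $\Omega$. A local first integral is constant on the
fibers of both projections. It is therefore both a function $h_1(z)$ and a function
$h_2(w)$.
\end{proof}

We work under one of two hypotheses.
\begin{enumerate}[(A)]
\item $U$ is a polydisc, and $H$ is the trace of a flat symmetric hypersurface
$\sH\subset U\times{}^*U$ with reduced equation $r=0$.
\item In addition to (A), every irreducible component of $\sH$ is symmetric and has
a trace of dimension $2N-1$.
\end{enumerate}
Under (A) we allow $H^*$ to be empty.

Suppose all irreducible components of a Levi-flat germ $(H,p)$ have dimension
$2N-1$. Their complexifications are irreducible symmetric germs of
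hypersurfaces~\cite{Car}. For a small polydisc $U$ about $p$, each is represented
by an irreducible symmetric hypersurface of $U\times{}^*U$. The union of these is
flat by Lemma~\ref{lem:flat}, and its trace agrees with $H$ near $p$. So for such
germs we may assume (B).

Suppose instead that $H$ is C-irreducible. Complexify a real defining function to a
symmetric neighborhood of $\{(z,\bar z):z\in U\}$. Let $\sH$ be the union of those
components of its zero set whose trace has dimension $2N-1$, and let $\sH'$ be the
union of the others. The traces of $\sH$ and $\sH'$ are zero sets of real-analytic
functions on $U$ \cite{Car,WB}. Hence $H$ is the trace of $\sH$, and (A) holds near
each point.

Assume (A). The \emph{Segre variety} of $w\in U$ is
$\Sigma_w=\{z\in U:r(z,\bar w)=0\}$. For sets or germs $X,X'$ in $U$, write
$X\perp X'$ if $X\times{}^*X'\subset\sH$. This relation is symmetric, and
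$X\perp X$ implies $X\subset H$. For $\xi=(z,\bar w)\in\Omega$, flatness gives
\begin{equation}\label{eq:rect}
L_\xi\perp L'_\xi,\qquad\text{where } L_\xi=(\Sigma_w,z),\quad L'_\xi=(\Sigma_z,w).
\end{equation}
The \emph{degenerate set} $S=\{w\in U:\Sigma_w=U\}$ is a complex subvariety contained
in $H$. Its dimension is at most $N-2$, since $S\times{}^*U\subset\sH\setminus\Omega$.

The next lemma goes back to Diederich and Forn\ae ss~\cite{DF}.

\begin{lemma}\label{lem:DF}
Assume (A). A connected complex submanifold $L_0\subset H$ of dimension $N-1$ lies
in a closed irreducible complex hypersurface $L$ of $U$, and $L\subset H$.
\end{lemma}

\begin{proof}
Complexifying $r(z,\bar z)=0$ on $L_0$ gives $L_0\perp L_0$. Take
$w\in L_0\setminus S$, and let $L$ be the component of $\Sigma_w$ containing $L_0$.
As $L\times{}^*L$ is irreducible, $L\perp L$.
\end{proof}

\section{Degenerate singularities}

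A Segre-degenerate point of an irreducible Levi-flat germ lies on infinitely many
leaves \cite{PSS,LM}. Our set $S$ is defined by one fixed function $r$, which need
not generate the ideal of $H$ at every point. We therefore prove the variant that
we need. The idea of continuing a property of the Segre branches along the
irreducible complexification is from \cite{PSS}.

\begin{prop}\label{prop:degen}
Assume (B). Then $S\subset E$.
\end{prop}

\begin{proof}
Suppose that $0\in S\setminus E$. Near $0$, the set $\Hc$ is empty or equals
$\{\Im f=0\}$ with $f(0)=0$. The trace $B$ of $\sH\setminus\Omega$ is a
real-analytic subvariety of dimension at most $2N-2$, and $H\setminus B\subset H^*$.
Almost every complex $2$-plane $P$ through $0$ is transverse, away from $0$, to the
strata of $B$ and of $S$. So we can choose $P$ such that $\dim(B\cap P)\leq2$,
$S\cap P$ is discrete, and $f|_P\not\equiv0$. An irreducible complex curve germ at
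$0$ in $H\cap P$ is then a branch of $\{f|_P=0\}$ or an irreducible component of the
real-analytic germ $B\cap P$. There are only finitely many of these. We will
construct infinitely many such curves.

Replace $\sH$ by an irreducible component containing $\{0\}\times{}^*U$. Every
$\Sigma_w$ contains $0$. Let $\sB_w$ be the set of branches of $\Sigma_w\cap P$ at
$0$. Apply Weierstrass preparation and Puiseux's theorem with parameters to a
reduced equation of $\sH\cap(P\times{}^*U)$ along $\{0\}\times{}^*U$. This shows
that for $w$ in an open set $D\subset U$, the branches in $\sB_w$ are locally listed
by finitely many parametrizations holomorphic in $\bar w$. Here $D$ is obtained by
removing a proper subvariety of $U$ (for the preparation) and then a proper
subvariety of the remainder (for the discriminant). Thus
$\Omega'=\Omega\cap(D\times{}^*D)$ is connected and has thin complement in $\sH$.

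Consider the following property of $\xi=(z,\bar w)\in\Omega'$.
\begin{itemize}
\item[$(*)$] There is $C\in\sB_w$ such that $C\perp L'_\xi$, and such that
$C\perp C'$ for every $C'\in\sB_z$ with $L_\xi\perp C'$.
\end{itemize}
Locally on $\Omega'$, label the branches in $\sB_w$ by $C_i$ and those in $\sB_z$ by
$C'_j$. Then $(*)$ is a Boolean combination of the finitely many relations
$C_i\perp L'_\xi$, $L_\xi\perp C'_j$, and $C_i\perp C'_j$. Each of them says that
certain Taylor coefficients, holomorphic in $\xi$, all vanish. On a small connected
open set, each therefore holds everywhere or only on a thin set. As $\Omega'$ is
connected, there is a thin set $Z\subset\sH$, containing $\sH\setminus\Omega'$,
outside which $(*)$ is always true or always false.

By Sard's theorem there is $w\in D$ for which $\{z:(z,\bar w)\in Z\}$ is thin in
$\Sigma_w$. Let $L$ be an irreducible component of $\Sigma_w$ through $0$. Choose
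$z\in L$ with $\xi=(z,\bar w)\notin Z$, and let $C$ be a branch of $L\cap P$ at $0$.
For any germ $X$, the relation $L_\xi\perp X$ implies $L\perp X$, and hence
$C\perp X$. Together with \eqref{eq:rect}, this gives $(*)$ at $\xi$. So $(*)$ is
true outside $Z$.

The points $(z,\bar z)\in\Omega$ form a generic submanifold $M$ of $\Omega$, which
is nonempty by (B). Thus $(*)$ holds at almost every $\xi\in M$. There
$L_\xi=L'_\xi$, so we may take $C'=C$ and obtain $C\perp C$. Hence for almost every
$(z,\bar z)\in M$, the variety $\Sigma_z$ contains a curve germ $C\subset H\cap P$ at
$0$. For fixed $C$, the set $\{z:C\subset\Sigma_z\}$ is a proper complex subvariety
of $U$, because $C\not\subset S$. It accounts only for a null subset of $M$.
Therefore infinitely many germs $C$ occur.
\end{proof}

\section{Nondegenerate singularities}

In this section we assume (A) and work near a point $q\in H\setminus S$, which we
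take to be the origin. Call $g(z,t)$ \emph{admissible} if it is a Weierstrass
polynomial in $t$ of positive degree and $g(\cdot,0)\not\equiv0$. Then
$g(\cdot,c)\not\equiv0$ for every constant $c$. For admissible $g$ and $h$, put
\[
\sR(g,h)=\{(z,w): g(z,t)=h(w,t)=0\text{ for some }t\in\C\}.
\]
This is a germ of a complex hypersurface, defined by the resultant.

\begin{lemma}\label{lem:resultant}
Every irreducible component of the germ $(\sH,0)$ has the form $\sR(g,h)$.
\end{lemma}

\begin{proof}
Choose linear coordinates so that $r(ae,0)\not\equiv0$ as a function of $a\in\C$,
where $e=(0,\dots,0,1)$. By symmetry $r(0,be)\not\equiv0$. In a suitable small
polydisc, the Segre varieties of points near $0$ are branched covers of the base in
the first $N-1$ variables. Each of their components in that polydisc therefore meets
the axis $\C e$. Relation \eqref{eq:rect} extends to these components. So for every
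$(z,w)\in\Omega$ near $0$ there are $a,b$ near $0$ with
\begin{equation}\label{eq:three}
r(z,be)=r(ae,be)=r(ae,w)=0 .
\end{equation}

Parametrize each branch of the plane curve $\{r(ae,be)=0\}$ by $(a(t),b(t))$.
Neither $a$ nor $b$ vanishes identically. Hence the irreducible factors $g(z,t)$ of
$r(z,b(t)e)$ and $h(w,t)$ of $r(a(t)e,w)$ are admissible up to units. The number of
irreducible factors of $r(z,b(t^m)e)$, counted with multiplicity, is at most the
order of $r(z_Ne,0)$. Replace $t$ by a power $t^m$ for which this number is largest.
Then $g(z,t^k)$ is irreducible for every factor $g$ and every $k\geq1$.

By \eqref{eq:three} and the density of $\Omega$, the germ $(\sH,0)$ lies in the
union of the finitely many resulting hypersurfaces $\sR(g,h)$. It remains to show
that each of these is irreducible. For this it suffices that the germ
$X=\{(z,w,t):g=h=0\}$ be irreducible.

Multiply $g$ by a unit to make it a Weierstrass polynomial in $z_N$, of degree $d$.
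Suppose $\varphi_1\varphi_2$ vanishes on $X$ but neither factor does. After division
by $g$, each $\varphi_j$ is a polynomial in $z_N$ of degree less than $d$. Expand
$\varphi_j$ in powers of $z$. Some coefficient, a function of $(w,t)$, does not
vanish identically on $\{h=0\}$. As $\{h=0\}$ is irreducible and not contained in
$\{t=0\}$, it contains a holomorphic arc $s\mapsto(w(s),s^k)$ through $0$ on which
neither of these two coefficients vanishes identically. The functions
$\varphi_j(z,w(s),s^k)$ are nonzero and have degree less than $d$ in $z_N$. So
neither is divisible by $g(z,s^k)$. Their product vanishes on $\{g(z,s^k)=0\}$,
which contradicts the irreducibility of $g(z,s^k)$.
\end{proof}

\begin{prop}\label{prop:model}
If $q\in\Hc$, there is an admissible $F$ without multiple factors such that near $q$
\begin{equation}\label{eq:model}
\Hc=\{z:F(z,t)=0\text{ for some }t\geq0\}.
\end{equation}
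Whether or not $q\in\Hc$, every nonempty open subset of $H\setminus\Hc$ near $q$
contains an edge or a complex hypersurface.
\end{prop}

\begin{proof}
The trace of $\sR(g,h)$ consists of those $z$ for which
$g(z,t_1)=\bar h(z,t_2)=0$ has a solution with $t_2=\bar t_1$. Here $\bar h$ is $h$
with conjugated coefficients. Let $Y$ be the normalization of an irreducible
component of the germ $\{g(z,t_1)=\bar h(z,t_2)=0\}$. It has dimension $N$, and its
projection $\pi$ to the $z$-space is finite. The map
$\Phi=\bigl(t_1+t_2,\,i(t_1-t_2)\bigr)$ is nonconstant on $Y$. By
Lemma~\ref{lem:resultant}, the germ $(H,0)$ is a finite union of sets
$\pi(\Phi^{-1}(\R^2))$.

Suppose that $\Phi$ has generic rank $2$. The points where the fiber has dimension
$N-1$ form a proper subvariety $D\subset Y$. It is a union of hypersurfaces, on each
of which $\Phi$ is constant, so as a germ it lies in $\Phi^{-1}(0)$. Thus $\pi(D)$ is
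empty or a complex hypersurface in $H$. Outside a thin set, $Y$ is smooth, $\pi$ is
locally biholomorphic, and $\Phi$ is a submersion. By Lemma~\ref{lem:dense} on
$Y\setminus D$, a union of edges is dense in $\pi(\Phi^{-1}(\R^2)\setminus D)$. The
set $\pi(\Phi^{-1}(\R^2))$ has dimension at most $2N-2$.

Suppose that $\Phi$ has generic rank $1$. All its fibers have dimension $N-1$, so by
Remmert's rank theorem its image is an irreducible curve germ. Let $\nu$ be the
normalization of this curve. As $Y$ is normal, $\Phi=\nu\circ\varphi$ for a
holomorphic function $\varphi$. The real-analytic germ $\nu^{-1}(\R^2)\subset\C$ is
either $\{0\}$ or a finite union of arcs $\{\gamma(t):t\geq0\}$, with $\gamma$
holomorphic, nonconstant, and $\gamma(0)=0$. In the first case
$\pi(\Phi^{-1}(\R^2))$ is a complex hypersurface. In the second case, each set
\[
\{(\pi(y),t):\varphi(y)=\gamma(t)\}\subset\C^N\times\C
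\]
is a hypersurface germ, by the finite mapping theorem. It contains neither the
$t$-axis nor $\{t=0\}$, so it is the zero set of an admissible polynomial.

Let $F$ be the reduced product of all the polynomials so obtained, and let $K$ be the
right side of \eqref{eq:model}. If there are no such polynomials, let $K=\emptyset$.
The set $K$ is closed and lies in $H$, and $\dim(H\setminus K)\leq2N-2$. Hence
$\Hc\subset K$. Now apply Lemma~\ref{lem:dense} to the function $t$ on $\{F=0\}$,
with $Q=(0,\infty)$. At a dense set of points of $K$, there is a holomorphic root $f$
with $f>0$ and $df\neq0$. These points lie on real hypersurfaces contained in $H$,
and so they lie in $\Hc$. Thus $K=\Hc$. The last assertion follows from the
description of the remaining sets $\pi(\Phi^{-1}(\R^2))$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\pi$ be a holomorphic map of generic rank $N$ from a domain in $\C^N$ into the
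neighborhood where \eqref{eq:model} holds. Let $f_1,f_2$ be holomorphic with
$F(\pi,f_j)\equiv0$. Suppose that $f_1(y)\geq0$ and $f_2(y)\geq0$, and that the fiber
of $(f_1,f_2)$ has dimension $N-2$ at $y$. Then $E$ contains edges arbitrarily near
$\pi(y)$.
\end{lemma}

\begin{proof}
The nearby fibers also have dimension $N-2$. Lemma~\ref{lem:dense} gives points near
$y$ where $f_1,f_2>0$, $df_1\wedge df_2\neq0$, and $\pi$ is locally biholomorphic.
There $\Hc$ contains the images of the transverse hypersurfaces $\{\Im f_j=0\}$.
Their intersection is an edge contained in $E$.
\end{proof}

\section{Continuation along leaves}

We use coordinates $(x,y)\in\C\times\C^{N-1}$.

\begin{defn}
Let $\omega\subset\C^{N-1}$ be a domain. A \emph{sheet} over $\omega$ is the germ
along $\{0\}\times\omega$ of a set $\{(\psi(t,y),y):t\geq0\text{ small}\}$. Here
$\psi=t^nu(t,y)$ with $n\geq1$, and $u$ is holomorphic and nowhere zero near
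$\{0\}\times\omega$.
\end{defn}

Taking $t^n$ as a parameter, we see that a sheet is a $C^1$ hypersurface with
boundary $\{x=0\}$. Sheets arise as follows. If $g(\sigma,y)$ is $\sigma$ times a
unit, the image of $\{g\geq0\}$ under $x=\sigma^n$ is locally a sheet. A holomorphic
function $f(\sigma,y)$ with zero set $\{\sigma=0\}$ is locally a power $g^k$ of such a
$g$. So the image of $\{f\geq0\}$ is locally a finite union of sheets.

\begin{lemma}\label{lem:sheet}
If a finite union $K$ of sheets over $\omega$ is a real-analytic submanifold near one
point of $\{0\}\times\omega$, then it is so near every point of $\{0\}\times\omega$.
\end{lemma}

\begin{proof}
Near the given point, $K$ is a Levi-flat hypersurface $\{\Im f=0\}$, where $f$ is $x$
times a unit. Solve $f(x,y)=s$ as $x=\varphi(s,y)$. Let $\psi_j=t^{n_j}u_j$ define the
sheets. For $t\geq0$, the function $f(\psi_j(t,y),y)$ is real and holomorphic in $y$.
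So it is a real power series in $t$ alone, of order $n_j$. After an increasing
real-analytic change of the parameter $t$, it equals $\epsilon_jt^{n_j}$ with
$\epsilon_j=\pm1$. Thus
\[
\psi_j(t,y)=\varphi(\epsilon_jt^{n_j},y)
\]
for $y$ in an open set, and both signs occur. The Taylor coefficients of $\psi_j$ in
$t$ are holomorphic on $\omega$. By the identity theorem, $\psi_1$ is a function of
$(t^{n_1},y)$ over all of $\omega$. This extends $\varphi$ to a neighborhood of
$\{0\}\times\omega$, with $\varphi_s(0,y)\neq0$, and the displayed identities persist.
Hence $K=\{(\varphi(s,y),y):s\in\R\}$ along $\{0\}\times\omega$.
\end{proof}

\begin{lemma}\label{lem:continue}
Assume (A). Let $L$ be a closed irreducible complex hypersurface of $U$, and let $X$
be $\Hc$ or $E$. If $X$ contains a nonempty open subset of $L$, then $L\subset X$.
\end{lemma}

\begin{proof}
The set $L\setminus(L_s\cup S)$ is connected and dense in $L$. It suffices to show
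that near each of its points $q$, the set $L\cap X$ is all of $L$ or is nowhere dense
in $L$. We may assume that $q=0\in\Hc$ and $L=\{x=0\}$, and that \eqref{eq:model}
holds in a small polydisc.

Write $F(0,y,t)=t^kF_1(y,t)$ with $F_1(\cdot,0)\not\equiv0$. As $F_1(0,t)$ is a power
of $t$, no constant is a root of $F_1$ on an open set. So the set $T$ of those $y$ for
which $F_1(y,\cdot)$ has a real root is closed and nowhere dense. If $k=0$, then
$L\cap\Hc$ is nowhere dense. If $k>0$, then $L\subset\Hc$ near $q$, and it remains to
consider $X=E$.

Remove a proper subvariety from $L$ so that near each remaining point
$F_1(y,0)\neq0$, and both $F(\cdot,0)$ and the discriminant of $F$ vanish only on
$L$. What remains is a connected set $\{0\}\times\omega$. Near it, exactly $k$ roots
of $F$ are close to zero. Let $K$ be the germ along $\{0\}\times\omega$ of the set
where one of these roots is nonnegative. By Puiseux's theorem, $K$ is locally a finite
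union of sheets. By Lemma~\ref{lem:sheet}, it is nonsingular at all points of
$\{0\}\times\omega$ or at none. Finally, $\Hc=K$ near $(0,y)$ for
$y\in\omega\setminus T$. So a dense open subset of $L$ is either disjoint from $E$ or
contained in the closed set $E$.
\end{proof}

\section{Small singular sets}

\begin{prop}\label{prop:small}
Assume (A) and let $q\in\Hc\setminus S$. Suppose that in some neighborhood of $q$,
the set $E$ contains no edge and no germ of a complex hypersurface. Let $F$ be as in
\eqref{eq:model}, and put $W=\{z:F(z,0)=0\}$. Then $E=W_s$ near $q$.
\end{prop}

\begin{proof}
As $W\subset\Hc$, we have $W_s\subset E$ by \eqref{eq:singleaf}. Let $Y$ be the
normalization of $\{F=0\}$, with projection $\pi$ to the $z$-space. We regard $t$ as a
function on $Y$. It vanishes on the finite set $\pi^{-1}(q)$. Since we work near $q$,
we may ignore those components of a given subvariety of $Y$ that miss $\pi^{-1}(q)$,
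and those components of $W$ that miss $q$.

\emph{Step 1: $\pi$ is locally biholomorphic where $t\neq0$.}
Let $\Delta$ be the discriminant locus of $F$, and let $R$ be a component of
$\pi^{-1}(\Delta)$ along which $\pi$ is ramified. Suppose $t\not\equiv0$ on $R$. Then
$t$ is nonconstant on $R$, and Lemma~\ref{lem:dense} gives a point of $R$ with $t>0$
that lies over a regular point of $\Delta$. Near it there are coordinates in which
$\pi(\sigma,y)=(\sigma^n,y)$ with $n\geq2$, and $\pi^{-1}(\Delta)=\{\sigma=0\}$. The
two roots $t(\sigma,y)$ and $t(e^{2\pi i/n}\sigma,y)$ are different for
$\sigma\neq0$. On $\{\sigma=0\}$ they are equal and nonconstant. So their common fiber
through our point has dimension $N-2$. Lemma~\ref{lem:cross} gives an edge in $E$, a
contradiction.

Thus on $\{t\neq0\}$ the map $\pi$ is unramified in codimension one. A finite cover of
a manifold by a normal space with this property is unramified (purity of the branch
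locus, see \cite{Fis}). This proves Step 1.

The singular points of $Y$ and the critical points of $t$ together form a subvariety.
On each of its components $t$ is constant, hence zero. So outside $W$ the roots of $F$
are locally holomorphic functions with nonzero differentials.

\emph{Step 2: $E\subset W$.}
Near $z\notin W$, the set $\Hc$ is the union of the nonsingular hypersurfaces
$\{\Im f_j=0\}$, taken over the roots with $f_j(z)>0$. If $z\in E$, two of these germs
are distinct, say for $j=1,2$. Their intersection lies in $E$ and contains the fiber
of $(f_1,f_2)$ through $z$. By hypothesis this fiber does not have dimension $N-1$. By
Lemma~\ref{lem:cross} it does not have dimension $N-2$ either. Hence $z\notin E$.

\emph{Step 3: $E$ contains no regular point $z$ of $W$.}
Take coordinates at $z$ with $W=\{x=0\}$. By Step 1 and Puiseux's theorem, the roots
are holomorphic in $(\sigma,y)$, where $x=\sigma^n$. They vanish only where
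$\sigma=0$. At least one root $f_0$ vanishes at $z$, and every such root has zero set
$\{\sigma=0\}$.

Suppose that a root $f$ takes a value $c>0$ at $z$. If $f$ were constant on
$\{\sigma=0\}$, then $F(\cdot,c)$ would vanish on a component of $W$, hence at $q$,
which is false. So the fiber of $(f_0,f)$ has dimension $N-2$, and
Lemma~\ref{lem:cross} again gives a contradiction.

Therefore only the roots vanishing at $z$ contribute to $\Hc$ near $z$, and $\Hc$ is a
finite union of sheets there. If $z\in E$, Lemma~\ref{lem:sheet} gives
$(W,z)\subset E$, contrary to the hypothesis.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:handle}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $p\in\Hc$. The set $\Hc$ consists of the points where $H$ has local
dimension $2N-1$. It does not change if we discard the components of $(H,p)$ of
smaller dimension. So we may assume (B).

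Take a subanalytic stratification of $E$. The strata that are open in $E$ have dense
union. We claim that each such stratum $M$ lies in $\overline{G(E)}$ or in a closed
complex subvariety $V_M$ of $U$ with $V_M\subset E$. Note that a closed subvariety
containing an open subset of $M$ contains $M$.

If $M$ contains an edge, then $M\subset\overline{G(E)}$. If $M\subset S$, take
$V_M=S$, by Proposition~\ref{prop:degen}. If $M$ contains a germ of a complex
hypersurface, then Lemmas~\ref{lem:DF} and~\ref{lem:continue} provide $V_M$.

In the remaining case pick $q\in M\setminus S$. Proposition~\ref{prop:small} gives
$M=W_s$ near $q$. By Lemmas~\ref{lem:DF} and~\ref{lem:continue}, the germ $(W,q)$ lies
in a closed complex hypersurface $W'$ of $U$ with $W'\subset\Hc$. Near $q$ we have
$W_s\subset W'_s$, and $W'_s\subset E$ by \eqref{eq:singleaf}. Take $V_M=W'_s$. The
claim is proved.

A relatively compact neighborhood $U'$ of $p$ meets only finitely many strata. The
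union of the corresponding sets $V_M\cap U'$ is a subvariety $A$ satisfying
\eqref{eq:main}. Statement (ii) is immediate. For (i), a connected CR submanifold that
is open in $E\cap U'$ either meets $G(E)$, in which case it is an edge, or is open in
$A$, in which case it is complex.

For the converse, let $A=\{f_1=\dots=f_m=0\}$ be a proper germ at $p$. By Sard's
theorem there are constants $c_j$ such that $f=\sum c_jf_j^2$ has no critical point on
$\{f=0\}\setminus A$. The critical points of $f$ near $p$ lie in $\{f=0\}$, so they
form exactly the set $A$. Let $H=\{\Im f=0\}$. Then $H=\Hc$ and $E\subset A$. If $H$
were nonsingular at a point of $A$, it would be $\{\Im z_1=0\}$ in some coordinates
centered there. Then $f$ would be a function of $z_1$ vanishing to order at least $2$,
and $\{\Im f=0\}$ would be singular. So $E=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:handle}]
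By \S\ref{sec:segre}, we may assume (B) in case (i) and (A) in case (ii). Put
$X=H\setminus H^*$ and $D=H\setminus\Hc$, so that $X=E\cup\overline D$.
Theorem~\ref{thm:main} applies to $E$, and every edge in $X$ lies in
$\overline{G(X)}$. Stratify $D$, and let $M$ be a stratum open in $D$. As before, it
suffices to show that $M$ contains an edge or lies in a closed complex subvariety
$V\subset X$.

If $M\not\subset S$, then by Proposition~\ref{prop:model} it has dimension $2N-2$ and
contains an edge or a complex hypersurface. In the latter case Lemma~\ref{lem:DF}
gives a closed irreducible subvariety $V$ with $M\subset V\subset H$. If $M\subset S$,
let $V$ be an irreducible component of $S$ containing $M$. Again $V\subset H$.

Suppose that $V$ meets $H^*$. Then an open subset of $V$ lies in a leaf of $H^*$. By
Lemmas~\ref{lem:DF} and~\ref{lem:continue}, this leaf lies in a closed complex
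hypersurface contained in $\Hc$. As $V$ is irreducible, $V\subset\Hc$, contradicting
$M\subset D$. So $V\subset X$, and the decomposition follows.

The handle $D$ is open in $X$, so it is complex or an edge wherever it is a CR
submanifold. In case (i), Proposition~\ref{prop:degen} gives $D\cap S=\emptyset$. Then
every $M$ has dimension $2N-2$.
\end{proof}

\section{Levi-flat stratifications}

We prove the two parts of Theorem~\ref{thm:strat}, beginning with the example.

\begin{proof}[Proof of the second part]
Use coordinates $(z_1,z_2,s,w,z_5,\dots,z_N)$ in a small ball about $0$. Let
$H_j=\{\Im f_j=0\}$, where
\[
f_1=s,\quad f_2=w+sz_1,\quad f_3=i(w-sz_1),\quad f_4=s+sz_2-iz_1w,\quad f_5=is .
\]
These are nonsingular Levi-flat hypersurfaces. Take any stratification of their union.
By analyticity, a stratum that contains an open subset of $H_j$ lies in $H_j$. Such
strata have dense union in $H_j$, so $H_j$ is a union of strata. Hence so are
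$T=(H_1\cap\dots\cap H_4)\setminus H_5$ and $\overline T\setminus T$. On $T$ the
coordinate $s$ is real and nonzero. Dividing the equations by $s$, we find
\[
T=\{s\in\R\setminus\{0\},\ w=s\bar z_1,\ \Im z_2=\abs{z_1}^2\},\qquad
\overline T\setminus T=\{s=w=0,\ \Im z_2=\abs{z_1}^2\}.
\]
The last set is a CR submanifold of dimension $2N-5$ with nowhere zero Levi-form, and
some stratum is open in it.
\end{proof}

The example also shows that the theorem of \cite{Lebl} does not extend to subvarieties
of arbitrary codimension. The variety $H_1\cap\dots\cap H_4=T\cup\{s=w=0\}$ has pure
dimension $2N-4$ and is Levi-flat at all its regular points. Its singular set is
$\overline T\setminus T$.

\begin{proof}[Proof of the first part]
Put $X_{2N-1}=\Hc$. Given $X_k$, let $M_k$ be the set of points near which $X_k$ is a
$k$-dimensional real-analytic CR submanifold along which every $M_l$, $l>k$, satisfies
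Whitney's conditions. Put $X_{k-1}=X_k\setminus M_k$. In particular $X_{2N-2}=E$.
Smoothness, constancy of the CR dimension, and Whitney's conditions fail only on
subanalytic subsets of smaller dimension \cite{BM,Ver}. So $X_k$ is closed and
subanalytic, of dimension at most $k$. The components of the sets $M_k$ form a Whitney
stratification; the condition on closures follows from Whitney's
conditions~\cite{Mat}.

The construction is local and biholomorphically invariant. Hence if the complex flow of
a local holomorphic vector field preserves $\Hc$, the field lies in the complex tangent
space $T^cM$ of each stratum $M$.

Suppose that a stratum $M$ of dimension at least $2N-4$ is not Levi-flat. Then no open
subset of $M$ is Levi-flat. As $M$ is not complex, its intrinsic complexification has
dimension $N$ or $N-1$. We may assume (B) and move to a point of $M\setminus S$, where
we fix $F$ as in \eqref{eq:model}. We work near a \emph{general} point $q\in M$. This
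means that we move $q$ within $M$ finitely many times, each time to avoid a thin subset
of the intrinsic complexification or a proper real-analytic subset of $M$.

\emph{Step 1: $M$ is not generic.}
Otherwise, near a general point the roots of $F$ are holomorphic and nonzero, and each
is real on $M$ or nonreal at $q$. Let $f=(f_1,\dots,f_m)$ consist of the roots that are
positive at $q$. We may assume that $f$ has constant rank. Vector fields in $\ker df$
preserve $\Hc=\bigcup_j\{\Im f_j=0\}$, so $\ker df\subset T^cM$. As $f$ is real on $M$,
also $T^cM\subset\ker df$. Then $M$ is Levi-flat, a contradiction.

So $M$ is a generic submanifold, of codimension $1$ or $2$, of a complex hypersurface
$L=\{x=0\}$. Near a general point, its CR orbits have constant codimension $e$ in $M$.
As $M$ is not Levi-flat, $e$ is less than the codimension of $M$ in $L$. If $e=1$, then
$\dim M=2N-4$ and $M$ has CR dimension $N-3$. In this case the normal form of Baouendi,
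Ebenfelt, and Rothschild (see \cite[Theorem 2.1]{Lebl}) gives coordinates $y=(y_1,y')$
on $L$ such that
\[
M\subset\Mh=\{x=0,\ \Im y_1=0\}
\]
and the orbits are generic submanifolds of the level sets of $y_1$ in $L$. A
holomorphic function that is real on $M$ is constant on the orbits. Thus, for both
values of $e$, we have the following.
\begin{itemize}
\item[$(\dagger)$] Let $c$ be holomorphic on $L$. At a general point $q$, either
$\Im c(q)\neq0$, or $c$ is a real constant, or $e=1$ and $c=\varphi(y_1)$, where
$\varphi$ is real on $\R$ and $\varphi\varphi'\neq0$.
\end{itemize}

\emph{Step 2: pieces.}
Near a general point, the roots are holomorphic on a cover
$\pi(\sigma,y)=(\sigma^n,y)$. We claim that $\pi^{-1}(\Hc)$ is a finite union of
\emph{pieces} of two types:
\begin{enumerate}[(a)]
\item $\{g\geq0\}$, where $g$ is $\sigma$ times a unit;
\item $\{\Im f=0\}$, where $f(0,y)=y_1$ (only if $e=1$).
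\end{enumerate}
Let $h$ be a root, and apply $(\dagger)$ to $c=h(0,\cdot)$. If $c(q)$ is nonreal or
negative, $h$ contributes nothing. If $c$ is a nonnegative constant, then $h-c=g^k$ at a
general point, and $\{h\geq0\}$ is a union of pieces of type (a). If
$c=\varphi(y_1)>0$, we get a piece of type (b) with $f=\varphi^{-1}\circ h$. The claim
follows. Note that pieces of type (a) project to sheets.

\emph{Step 3: intersections of pieces.}
If $e=1$, call a set $\{g>0,\ \Im f=0\}$ a \emph{wing}, for any $g$ and $f$ of the forms
in (a) and (b). A wing is an edge, and its closure meets $\{\sigma=0\}$ in $\Mh$. If
$e=0$, there are no wings. We claim that near a general point two distinct pieces meet,
outside $\{\sigma=0\}$, in a finite union of wings. The union is nonempty if one of the
pieces has type (b).

For pieces of different types this is clear. For two pieces of type (b), we have
$f_1-f_2=g^k$ at a general point, and the intersection is $\{\Im f_1=\Im g^k=0\}$. For
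two pieces of type (a), expand $g_2=\sum_{k\geq1}c_k(y)g_1^k$. If all $c_k$ are real
constants, the pieces coincide or meet only in $\{\sigma=0\}$. Otherwise let $c_k$ be
the first coefficient that is not a real constant. On $\{g_1>0\}$ we have
\[
\Im g_2=g_1^k\,\Im(c_k+c_{k+1}g_1+\cdots).
\]
By $(\dagger)$, the zero set of this function is empty or a wing, and on such a wing
$g_2$ has constant sign. The claim follows.

From now on we consider only the finitely many wings obtained in this way. Their union
is $\pi^{-1}(E\setminus L)$. Given one of them, use $(t,s,y')=(g,f,y')$ as coordinates,
and expand a holomorphic function as $h=\sum c_k(s,y')t^k$. Apply $(\dagger)$ to the
first $c_k$ that is not real on $\Mh$, if there is one. We obtain the following.
\begin{itemize}
\item[$(\ddagger)$] Near a general point, the restriction of $\Im h$ to the wing is zero
or is a power of $t$ times a real-analytic unit.
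\end{itemize}
We impose this for $h=y_1$ and for the defining functions of all pieces and wings. Then
distinct wings are disjoint, and a piece that meets a wing contains it.

Suppose there are no wings. One possibility is that there is a single piece, of type
(b). Its function $f$ is then invariant under the deck transformations of $\pi$, so
$\Hc$ is nonsingular. The other possibility is that $\Hc$ is a union of sheets and
$E\subset L$. By Lemma~\ref{lem:sheet}, $E$ is then empty or equal to $L$. Whitney's
conditions hold along $L$, because sheets are $C^1$ manifolds with boundary. In either
case $X_{2N-3}$ is empty near $q$, which contradicts $q\in M$. So there is a wing.
Hence $e=1$, $\dim M=2N-4$, and $\Mh\subset E$.

\emph{Step 4: $X_{2N-3}=\Mh$ near $q$.}
Near a point of $E\setminus L$, the set $E$ is an edge and $\Hc$ is a union of
nonsingular hypersurfaces containing it. Near a point of $E\cap L\setminus\Mh$, the set
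$\Hc$ is a union of sheets and $E=L$. All these points lie in $M_{2N-2}$. Thus
$X_{2N-3}\subset\Mh$.

Suppose that some $z\in\Mh$ near $q$ lies in $M_{2N-2}$. Near $z$, the set $E$ is a
connected CR submanifold containing an edge. So $E=\{\Im w_1=\Im w_2=0\}$ there, with
$dw_1\wedge dw_2\neq0$. In particular $L\not\subset E$. By Lemma~\ref{lem:sheet}, some
piece has type (b). By Step 3, every piece then contains a wing.

A holomorphic function $h$ that is real on a wing is constant on its leaves. Hence
$dh\wedge\pi^*(dw_1\wedge dw_2)$ vanishes along that wing. As the wing is generic, this
form vanishes identically near $\pi^{-1}(z)$. So any three such functions, possibly for
different wings, have dependent differentials, also near $\pi^{-1}(q)$.

Fix one wing, with its coordinates $(g,f,y')$. It follows that the $N-2$ coordinate
fields in the directions $y'$ annihilate every function that is real on some wing. In
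particular they annihilate the defining functions of all pieces, and the deck
transforms of $g$ and $f$. These fields are therefore deck invariant. They descend to
$N-2$ independent holomorphic vector fields whose flows preserve $\Hc$. But $M$ has CR
dimension $N-3$. This contradiction proves Step 4.

\emph{Step 5: Whitney's conditions hold along $\Mh$ near a general point.}
It suffices to check them for $L$, for the sheets, and for the images of the wings and
of the pieces of type (b). They hold for any $C^1$ manifold with boundary that contains
$\Mh$. This covers $L$ and the sheets. On a wing, $(\ddagger)$ gives
$(x,\Im y_1)=t^mv$, where $v$ is a nowhere zero real-analytic map to $\C\times\R$. With
$(t^m,\Re y_1,y')$ as parameters, the closure of its image is a $C^1$ manifold with
boundary $\Mh$.

Consider a piece of type (b). If $f=y_1$, there is nothing to prove. Otherwise
$f=y_1+\sigma^ka$, where $a$ is a unit at a general point. Regard $u=\Im f$ as a local
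function of $(x,y)$. Then $\abs{du}$ is comparable to $1+\abs{\sigma}^{k-n}$, and $du$
is $O(\abs{\sigma}^k)$ on unit vectors parallel to $\Mh$. Every secant from $\Mh$ to
$(x,y)$ is the orthogonal sum of a vector parallel to $\Mh$ and $R=(x,i\Im y_1,0)$. So
it remains to show that $du(R)=o(\abs{du}\abs{R})$ on $\{u=0\}$ as $\sigma\to0$. On this
set $\Im y_1=-\Im(\sigma^ka)=O(\abs{\sigma}^k)$, and hence
\[
du(R)=\Bigl(1-\frac kn\Bigr)\Im y_1+O(\abs{\sigma}^{k+1}),\qquad
\abs{du}\abs{R}\gtrsim\abs{\sigma}^k+\abs{\sigma}^n+\abs{\sigma}^{k-n}\abs{\Im y_1}.
\]
The error term is $o(\abs{\sigma}^k)$. The main term is $o(\abs{\sigma}^n)$ if $k>n$,
zero if $k=n$, and $o(\abs{\sigma}^{k-n}\abs{\Im y_1})$ if $k<n$. This proves Step 5.

Steps 4 and 5 give $q\in M_{2N-3}$, whereas $q\in M\subset M_{2N-4}$. This contradiction
shows that all strata of dimension at least $2N-4$ are Levi-flat. Submanifolds of
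dimension $0$ or $1$ are always Levi-flat, so for $N\leq3$ every stratum is.
\end{proof}

\end{document}
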